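\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\mC}{\mathcal C}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title{Minimal MRD codes from invariant subspaces:\\ a short proof of a theorem of Bartoli, Marino and Neri}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Marino and Neri found a maximum scattered subspace of $\F_{q^4}^4$, for $q$ an odd power of $2$, which is also a linear cutting blocking set. It yields a minimal MRD code that is not a direct sum. We give a short proof of their theorem. A subspace of too large a weight would produce a common invariant subspace of two explicit operators, and the Cayley--Hamilton theorem shows that there is none. The same family of operators determines the even $q$ for which the construction is scattered.
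\end{abstract}

\section{Introduction}

\textbf{Overview.} Maximum rank distance (MRD) codes go back to Delsarte \cite{Del} and Gabidulin \cite{Gab}. Those which are linear over $\Fm$ and have length greater than $m$ are usually studied through $q$-systems, that is, through $\fq$-subspaces of $\Fm^k$ \cite{Ran}. Under this correspondence, the maximum scattered subspaces of Blokhuis and Lavrauw \cite{BL} give MRD codes \cite{CMPZ}, and linear cutting blocking sets give minimal codes \cite{ABNR}.

In \cite{BMN}, Bartoli, Marino and Neri showed that minimality can be read off the second generalized rank weight. They then constructed the first $\Fm$-linear MRD codes of length $2m$ that do not split into two shorter MRD codes. Their result is the following; see \cite[Theorems 4.1 and 4.5, Proposition 4.9]{BMN}.

\begin{mainthm}
Let $q=2^h$ and
\begin{equation}\label{eq:U}
U:=\left\{\left(x,\,y,\,x^q+y^{q^2},\,x^{q^2}+y^q+y^{q^2}\right) : x,y\in\F_{q^4}\right\}.
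\end{equation}
\begin{enumerate}[label=(\arabic*)]
\item $U$ is maximum scattered exactly when $h\not\equiv2\pmod 4$.
\item For odd $h$, $U$ is $(2,3)_q$-evasive and is a linear cutting blocking set.
\item For odd $h$, a code associated to $U$ is a minimal $[8,4]_{q^4/q}$ MRD code with generalized rank weights $(3,5,7,8)$. It is not equivalent to a direct sum of two nonzero codes.
\end{enumerate}
\end{mainthm}

The difficult part is (2). In \cite{BMN} one writes down the equations of an arbitrary $2$-dimensional subspace and bounds the number of their solutions in $U$. This takes three auxiliary propositions, each with its own elimination and subcases. Later, Bartoli, Marino, Neri and Vicino \cite{BMNV} placed $U$ in a family with exponents $q^I,q^J$ and gave a sufficient condition for scatteredness. They obtain larger generalized weights than those of direct sums when $\max\{I,J\}\le(m-1)/2$, a range that excludes $U$. Giannoni \cite{Gia1} has recently used parts (1) and (2), quoted from \cite{BMN}, to build minimal MRD codes of higher dimension. We know of no other proof of (2).

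\medskip
\noindent\textbf{Our contribution.} We prove the Main Theorem without writing the equations of any subspace. Multiplication by a scalar induces a map from $U$ to $\F_{q^4}^4/U$. In suitable coordinates these maps are
$$D_a=a+(a+a^q)\tau,$$
where $\tau$ is a fixed semilinear map of $\F_{q^4}^2$ and $a$ has trace zero. Part (1) asks when all $D_a$ with $a\ne0$ are injective, and a norm computation answers this. For (2), a dimension count turns a $j$-dimensional subspace of weight at least $2j$ into a subspace invariant under every $D_a$, and two values of $a$ suffice to rule it out. This argument handles points and hyperplanes too, so (3) follows without the theorem on hyperplane intersections of \cite{BL} that is used in \cite{BMN}.

Taking norms to decide when a semilinear equation has a solution is a standard device; see e.g.\ \cite{She}. Semilinear maps and irreducible characteristic polynomials are used by Giannoni \cite{Gia2} to construct other scattered subspaces. The deduction of indecomposability from evasiveness is as in \cite[Section 3]{BMNV}.

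\medskip
\noindent\textbf{Outline.} Section \ref{sec:prel} fixes the terminology. Section \ref{sec:cutting} reproves the minimality criterion of \cite{BMN}, so that no result of that paper is assumed. The Main Theorem is proved in Section \ref{sec:main}, and Section \ref{sec:concl} ends with a question.

\section{Preliminaries}\label{sec:prel}

\subsection{Rank-metric codes}

The \textbf{rank support} $\supp(v)$ of $v\in\Fm^n$ is the smallest subspace of $\fq^n$ whose $\Fm$-span contains $v$.

\begin{defin}
An $[n,k]_{q^m/q}$ \textbf{code} is an $\Fm$-subspace $\mC\subseteq\Fm^n$ of dimension $k$. Its \textbf{$j$-th generalized rank weight} $d_j$ is the least dimension of a subspace of $\fq^n$ whose $\Fm$-span meets $\mC$ in dimension at least $j$. The code is \textbf{nondegenerate} if $d_k=n$. It is \textbf{minimal} if any two nonzero codewords $v,v'$ with $\supp(v)\subseteq\supp(v')$ are proportional.
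\end{defin}

Codes in the same orbit of $\mathrm{GL}(n,q)$ are \textbf{equivalent}. The Singleton bound \cite{Del} states that
\begin{equation}\label{eq:singleton}
mk\le\min\{m(n-d_1+1),\,n(m-d_1+1)\},
\end{equation}
and $\mC$ is \textbf{MRD} when equality holds.

\subsection{$q$-Systems}

An $[n,k]_{q^m/q}$ \textbf{system} is an $n$-dimensional $\fq$-subspace $U$ of $V=\Fm^k$ that spans $V$ over $\Fm$. The \textbf{weight} of an $\Fm$-subspace $H\subseteq V$ is $\wt_U(H):=\dim_{\fq}(U\cap H)$. A \textbf{point} is an $\Fm$-subspace of dimension one.

\begin{defin}
The system $U$ is \textbf{$(j,r)_q$-evasive} if all $j$-dimensional $\Fm$-subspaces have weight at most $r$. It is \textbf{scattered} if it is $(1,1)_q$-evasive, and \textbf{maximum scattered} if moreover $n=km/2$. It is \textbf{cutting}, or a \textbf{linear cutting blocking set}, if every $\Fm$-hyperplane $H$ is spanned by $U\cap H$.
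\end{defin}

A code is \textbf{associated} to $U$ if it has a generator matrix whose columns form an $\fq$-basis of $U$. The codes arising in this way are the nondegenerate ones. We use the following standard dictionary, only to restate geometric results in terms of codes.

\begin{theorem}[see \cite{Ran} and {\cite[Corollary 5.7]{ABNR}}]\label{thm:dict}
Let $\mC$ be associated to an $[n,k]_{q^m/q}$ system $U$. Then
$$d_j=n-\max\{\wt_U(H):\dim_{\Fm}H=k-j\}\qquad(1\le j\le k),$$
and $\mC$ is minimal exactly when $U$ is cutting.
\end{theorem}

\section{Cutting systems and evasiveness}\label{sec:cutting}

The next statement combines \cite[Theorems 3.3 and 3.4]{BMN}; see \cite{XKH} for a generalization. Its original proof is already short. We use the same count, carried out in a quotient so that both implications come at once.

\begin{theorem}\label{thm:cutting}
Let $k\ge2$ and let $\mC$ be associated to an $[n,k]_{q^m/q}$ system $U$. These conditions are equivalent:
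\begin{enumerate}[label=(\arabic*)]
\item $\mC$ is minimal;
\item $U$ is cutting;
\item $U$ is $(k-2,n-m-1)_q$-evasive;
\item $d_2\ge m+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dict} it suffices to compare (2) and (3). Condition (2) fails exactly when $U\cap H\subseteq M\subset H$ for some hyperplane $H$ and some $M$ of codimension $2$. For a given $M$, this asks for a point $H/M$ of $V/M\cong\Fm^2$ that meets the image $\overline U$ of $U$ trivially. If $\dim_{\fq}\overline U>m$, there is no such point, by dimension. If $\dim_{\fq}\overline U\le m$, there is one, since $q^m-1$ nonzero vectors cannot meet all $q^m+1$ points. As $\dim_{\fq}\overline U=n-\wt_U(M)$, condition (2) fails exactly when some $M$ has weight at least $n-m$.
\end{proof}

\section{The $[8,4]_{q^4/q}$ system and its rank-metric code}\label{sec:main}

From now on $q=2^h$ and $U$ is given by \eqref{eq:U}. Write $V=E\times E$ with $E=\F_{q^4}^2$, and consider the $\fq$-linear operators on $E$
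$$\sigma(x,y):=(x^q,y^q),\qquad B(x,y):=(y,x+y),\qquad \tau:=B\sigma .$$
We identify $\lambda\in\F_{q^4}$ with multiplication by $\lambda$. The operators $B$ and $\sigma$ commute, $\sigma^4=1$, and $B^2+B+1=0$. Hence $B^3=1$ and
\begin{equation}\label{eq:tau}
\tau\lambda=\lambda^q\tau,\qquad \tau^2=B^2\sigma^2,\qquad \tau^4=B.
\end{equation}
Putting $z=(x^q,y^q)$ in \eqref{eq:U}, we see that $U$ is the image of the injective $\fq$-linear map $u:E\to V$ and the kernel of the $\fq$-linear map $\pi:V\to E$ given by
$$u(z):=(\sigma^{-1}z,\ z+\tau z),\qquad \pi(w,w'):=w'+(1+\tau)\sigma w .$$
For $\lambda\in\F_{q^4}$ we have $\pi(\lambda u(z))=(\lambda+\lambda^q)z+(\lambda+\lambda^{q^2})\tau z$. In other words,
\begin{equation}\label{eq:D}
\pi(\lambda u(z))=D_az,\qquad\text{where } a=\lambda+\lambda^q\ \text{ and }\ D_a:=a+(a+a^q)\tau .
\end{equation}
Here $a=0$ exactly when $\lambda\in\fq$, and $a$ ranges over the $q^3$ elements of
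$$A:=\{a\in\F_{q^4}: a+a^q+a^{q^2}+a^{q^3}=0\}=\{a\in\F_{q^4}: a+a^q\in\F_{q^2}\}.$$
Note that $\F_{q^2}\subsetneq A$ and that $D_1$ is the identity. In particular, the $\F_{q^4}$-span of $U=\ker\pi$ is mapped onto $E$ by $\pi$, so it equals $V$. Thus $U$ is an $[8,4]_{q^4/q}$ system.

\subsection{Scatteredness and evasiveness}

Both proofs rest on the polynomial
$$p(X):=X^4+X+1,$$
which is irreducible over $\F_2$, and therefore over $\fq$ when $h$ is odd.

\begin{theorem}\label{thm:scattered}
The system $U$ fails to be scattered exactly when $h\equiv2\pmod4$.
\end{theorem}

\begin{proof}
The system fails to be scattered exactly when $\lambda u(z)\in U$ for some $\lambda\notin\fq$ and $z\neq0$. By \eqref{eq:D}, this means that $D_az=0$ for some nonzero $a\in A$ and some nonzero $z\in E$.

Suppose that this happens. Then $b:=a+a^q\in\F_{q^2}$ is nonzero and $\tau z=(a/b)z$. Iterating and using \eqref{eq:tau}, we get
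$$Bz=\tau^4z=(a/b)^{1+q+q^2+q^3}z=t^{1+q}z,\qquad\text{where } t:=a^{1+q^2}/b^{1+q}.$$
Since $a\in A$,
$$b^{1+q}=(a+a^q)(a^q+a^{q^2})=a^{1+q^2}+a^q(a+a^q+a^{q^2})=a^{1+q^2}+a^{q+q^3}.$$
Dividing by $b^{1+q}\in\fq^*$ gives $t^q=t+1$. So $t^2+t$ is an eigenvalue of $B$, and
$$0=(t^2+t)^2+(t^2+t)+1=p(t).$$
Thus $t$ has degree $4$ over $\F_2$ and $t^{2^h}=t+1=t^4$, which forces $h\equiv2\pmod4$.

Conversely, let $h\equiv2\pmod4$, so that $x^q=x^4$ on $\F_{16}\subseteq\F_{q^2}$. Let $a\in\F_{16}$ be a root of $p$. Then $D_a=a+\tau$, and $z=(a^2,a^{12})$ satisfies $\tau z=(a^3,a^8+a^3)=(a^3,a^{13})=az$. Hence $D_az=0$.
\end{proof}

The next theorem does not depend on the previous one.

\begin{theorem}\label{thm:evasive}
Let $h$ be odd and $j\in\{1,2,3\}$. Then $U$ is $(j,2j-1)_q$-evasive.
\end{theorem}

\begin{proof}
Suppose that a $j$-dimensional $\F_{q^4}$-subspace $H$ has weight at least $2j$, and let $Z:=u^{-1}(H)$. Then
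$$\dim_{\fq}\pi(H)=4j-\wt_U(H)\le 2j\le\wt_U(H)=\dim_{\fq}Z .$$
By \eqref{eq:D}, $D_aZ\subseteq\pi(H)$ for all $a\in A$. Taking $a=1$ gives $Z=\pi(H)$. Hence $Z$ has dimension $2j$ and is invariant under every $D_a$.

Let $\omega\in\F_4\setminus\F_2$. As $h$ is odd, $\omega^q=\omega^2=\omega+1$, so $S:=D_\omega=\omega+\tau$. By \eqref{eq:tau}, $S^2=\omega^2+\tau+\tau^2$, that is, $S^2+S+1=\tau^2$. Therefore
$$p(S)=(S^2+S+1)^2+(S^2+S+1)+1=\tau^4+\tau^2+1=B^2(1+\sigma^2).$$
The square of this operator is zero, because $\sigma^4=1$. Since $p$ is irreducible over $\fq$, the characteristic polynomial of $S$ on $Z$ is a power of $p$. Its degree is $2j<8$, so it is $p$ itself. By the Cayley--Hamilton theorem $1+\sigma^2$ vanishes on $Z$, which means that $Z\subseteq\F_{q^2}^2$.

Now choose $a\in A\setminus\F_{q^2}$ and a nonzero $z\in Z$. The vectors $z$, $D_az$ and $(a+a^q)\tau z$ all lie in $\F_{q^2}^2$. Hence so does $az=D_az+(a+a^q)\tau z$, contradicting $a\notin\F_{q^2}$.
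\end{proof}

Theorem \ref{thm:scattered} is part (1) of the Main Theorem. Theorem \ref{thm:evasive} with $j=2$, together with Theorem \ref{thm:cutting}, is part (2).

\begin{remark}
Part (2) fails for every even $h$. In that case $B$ has an eigenvector $e\in\fq^2$, and the $2$-dimensional subspace $\F_{q^4}e\times\F_{q^4}e$ contains the $q^4$ vectors $u(xe)$, $x\in\F_{q^4}$.
\end{remark}

\subsection{The minimal MRD code}

It remains to prove part (3).

\begin{prop}
Let $h$ be odd and let $\mC$ be associated to $U$. Then $\mC$ is a minimal MRD code with $(d_1,d_2,d_3,d_4)=(3,5,7,8)$, and it is not equivalent to a direct sum of two nonzero codes.
\end{prop}

\begin{proof}
Theorems \ref{thm:dict} and \ref{thm:evasive} give $d_1\ge3$, $d_2\ge5$, $d_3\ge7$ and $d_4=8$. So $\mC$ is minimal by Theorem \ref{thm:cutting}, and \eqref{eq:singleton} shows that $d_1=3$ and that $\mC$ is MRD.

A point $P$ spanned by a vector of $U$ has weight $1$, so $d_3=7$. The image $\overline U$ of $U$ in $V/P$ has $\fq$-dimension $7$, while $V/P$ has $\fq$-dimension $12$. Thus $\overline U\cap\lambda\overline U\ne\{0\}$ for any $\lambda\in\F_{q^4}\setminus\fq$, and some point of $V/P$ has weight at least $2$ in $\overline U$. Its preimage in $V$ has dimension $2$ and weight at least $3$, so $d_2=5$.

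Finally, a decomposition of $\mC$ would give $V=H_1\oplus H_2$, with nonzero $\F_{q^4}$-subspaces $H_i$ such that $\wt_U(H_1)+\wt_U(H_2)=8$. By Theorem \ref{thm:evasive} this sum is at most $6$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

Both properties of $U$ are statements about the operators $D_a$. Scatteredness says that they are invertible for $a\neq0$ (Theorem \ref{thm:scattered}). Evasiveness follows because they have no common invariant subspace of dimension $2$, $4$ or $6$ (Theorem \ref{thm:evasive}). The dimension count behind the second statement detects only those subspaces $H$ whose weight is at least half of $\dim_{\fq}H$. For $U$ this gives the exact generalized weights, but over extensions of higher degree the largest weights can be well below that threshold.

\medskip
\noindent\textbf{Open Problem.} Refine the invariant subspace argument so that it determines the generalized rank weights of the codes of \cite{BMNV} for $m>4$.

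\end{document}
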